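\documentclass[USenglish]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\kFL}{\textsc{$k$-Facility Location}}
\newcommand{\kMed}{\textsc{$k$-Median}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\opt}{\mathrm{OPT}^*}
\newcommand{\optf}{\mathrm{OPT}^*_{\mathrm f}}
\newcommand{\optd}{\mathrm{OPT}^*_{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigOh}{\mathcal{O}}

\title{\bf Bi-Factor Approximation for Hard-Capacitated\\ $k$-Facility Location by Merging Pairs of Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hard-capacitated \kFL, at most $k$ distinct facilities of limited capacity must serve a set of clients at minimum opening and connection cost. Byrka, Fleszar, Rybicki, and Spoerhase showed how to round the standard LP when capacities may be exceeded. They obtained capacity violation $2+\eps$ at ratio $\bigOh(1/\eps^2)$ for uniform capacities, and violation $3+\eps$ at ratio $\bigOh(1/\eps)$ for \kMed{} with non-uniform capacities.

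We give one short argument that proves both results in a stronger form. For uniform capacities, it yields violation $2$ at ratio $61$. For non-uniform \kMed, it yields violation $2+\eps$ at ratio $41+40/\eps$. The standard LP does not permit any violation below $2$.

After the usual clustering, we give each cluster a quota of half its fractional opening, rounded up. A greedy rule merges disjoint pairs of clusters until the quotas sum to at most $k$. Each cluster then serves its own demand, with facilities that are chosen by sorting.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of capacitated \kFL{} has a non-empty set $\Cl$ of clients, a set $\Fa$ of facilities, a metric $d$ on $\Cl\cup\Fa$, and an integer $k$. Each client has one unit of demand, and each facility $i$ has an opening cost $f_i\ge0$ and a capacity $u_i>0$. We have to open at most $k$ facilities and assign all demand to them, with at most $u_i$ units going to $i$. We pay for the opened facilities and for the distance that each unit travels. Capacities are \emph{hard}, so no facility can be opened twice, and demands may be split. The capacities are \emph{uniform} if they are all equal. The case without opening costs is \kMed.

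The standard LP relaxation has unbounded integrality gap. One therefore looks for solutions with \emph{capacity violation} $\gamma$, in which an open facility $i$ may receive $\gamma u_i$ units. The gap stays unbounded for every $\gamma<2$, even for uniform \kMed{} (see~\cite{DL16}).

Charikar et al.~\cite{CGTS99} and Chuzhoy and Rabani~\cite{CR05} achieved a constant ratio with constant violation for uniform and non-uniform \kMed, respectively, when several copies of a facility may be opened. For hard capacities, Byrka, Fleszar, Rybicki, and Spoerhase~\cite{BFRS15} proved the following two bounds, where $\opt$ is the value of the standard LP.
\begin{enumerate}[label=(\Alph*)]
\item Uniform \kFL{} admits violation $2+3/(\ell-1)$ at cost $8(\ell+1)^2\,\opt$, for every $\ell\ge2$.
\item Non-uniform \kMed{} admits violation $3+\eps$ at cost $(540/\eps+144)\,\opt$, for $0<\eps\le1$.
\end{enumerate}
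Their proof of~(A) arranges clusters of facilities in binary trees, cuts the trees into groups of $\ell$ nodes, turns the groups into chains, applies dependent rounding, and routes the unserved demand upwards. Their proof of~(B) uses a different rounding that passes through two intermediate fractional solutions.

\paragraph*{Our results.}
We derive both bounds from a single partition theorem, which is proved in Section~\ref{sec:stars}. Section~\ref{sec:uniform} applies it to uniform capacities.

\begin{theorem}\label{thm:uniform}
For uniform hard-capacitated \kFL, a solution with capacity violation $2$ and cost at most $61\,\opt$ can be computed in deterministic polynomial time.
\end{theorem}

Since $61<72\le 8(\ell+1)^2$, this gives~(A) for all $\ell\ge2$ at once. Section~\ref{sec:nonuniform} applies the same partition to non-uniform capacities.

\begin{theorem}\label{thm:nonuniform}
For non-uniform hard-capacitated \kMed{} and any $\eps>0$, a solution with capacity violation $2+\eps$ and cost at most $(41+40/\eps)\,\opt$ can be computed in deterministic polynomial time.
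\end{theorem}

The choice $\eps=1$ gives violation $3$ at cost $81\,\opt$, and hence~(B). Byrka et al.\ asked where between $2$ and $3$ the threshold of the standard LP lies for non-uniform capacities. By Theorem~\ref{thm:nonuniform}, it lies at $2$.

Our proofs are short because the bound $k$ is dealt with before any facility is opened. We merge some pairs of clusters, and afterwards no cluster sends demand to another one. Groups, routing along trees, dependent rounding, and auxiliary LPs are therefore not needed.

\paragraph*{Related work.}
The closest proofs that we know are the following two. Shanfei Li~\cite{Li14} obtained violation $2+\eps$ at ratio $\bigOh(1/\eps)$ for uniform capacities without opening costs. He uses two intermediate fractional solutions and then rounds four types of subtrees of a nearest-neighbor forest. Grover et al.~\cite{GGKP18} reproved the $\bigOh(1/\eps^2)$ bound of~(A). They keep the trees and groups, and replace dependent rounding by iterative rounding of a second LP. Stronger relaxations allow violation $1+\eps$ for \kMed~\cite{BRU16,DL16}, and Dai and Li~\cite{DL26} recently simplified that approach. These last results do not bound the cost by $\opt$, so they imply neither~(A) nor~(B).

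Most of our ingredients are borrowed. The clustering is that of Charikar et al.~\cite{CGTS99}, based on the filtering of Lin and Vitter~\cite{LV92}. The idea of charging the missing opening of a cluster, times the distance to its neighbor, to the LP also comes from~\cite{CGTS99}. Nearby clusters are paired up in~\cite{CGTS99,CL12,Li14,BFRS15}. Levi, Shmoys, and Swamy~\cite{LSS12} introduced the reduction to instances with a single demand node and their greedy solution. From~\cite{BFRS15} we take the device of linking a node to its preceding sibling, and that of opening the cheapest facility near a center (see also~\cite{GGKP18}). Our contribution is the use of quotas, together with the counting argument of Lemma~\ref{lem:excess} and the partition theorem that follows from it.

\section{Stars and Their Quotas}\label{sec:stars}

The standard LP has a variable $y_i$ for the opening of facility $i$, and a variable $x_{ij}$ for the demand that client $j$ sends to $i$.\footnote{The bound $y_i\le1$ expresses that capacities are hard. It is not displayed in the LP of~\cite{BFRS15}, but it is used there as well.}
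\begin{alignat}{2}
\text{minimize}\quad &\textstyle\sum_{i\in\Fa}f_iy_i+\sum_{i\in\Fa,\,j\in\Cl}d(i,j)\,x_{ij} &&\notag\\
\text{subject to}\quad &\textstyle\sum_{i\in\Fa}y_i\le k, && \tag{LP-1}\label{lp:k}\\
&\textstyle\sum_{i\in\Fa}x_{ij}=1 &&\text{for all } j\in\Cl, \tag{LP-2}\label{lp:demand}\\
&0\le x_{ij}\le y_i\le 1 &&\text{for all } i\in\Fa,\ j\in\Cl, \tag{LP-3}\label{lp:open}\\
&\textstyle\sum_{j\in\Cl}x_{ij}\le u_iy_i &&\text{for all } i\in\Fa. \tag{LP-4}\label{lp:cap}
\end{alignat}
Fix an optimal solution $(x,y)$, with opening cost $\optf$ and connection cost $\optd$. Thus $\opt=\optf+\optd$.

\paragraph{Preliminaries.}
The \emph{load} of facility $i$ is $w_i=\sum_j x_{ij}$. A set $U\subseteq\Fa$ has load $w(U)=\sum_{i\in U}w_i$ and \emph{volume} $\vol(U)=\sum_{i\in U}y_i$. For a client $j$, let
\[
\dav(j)=\sum_{i\in\Fa}d(i,j)\,x_{ij},\qquad R_j=5\dav(j),\qquad B_j=\{i\in\Fa\mid d(i,j)\le R_j\}.
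\]
By Markov's inequality, $j$ sends at least $4/5$ of its demand to $B_j$ (all of it if $R_j=0$). So \eqref{lp:open} gives
\begin{equation}\label{eq:ball}
\vol(B_j)\ge 4/5 .
\end{equation}
We will also use that
\begin{equation}\label{eq:half}
\lceil v/2\rceil\le v\qquad\text{for every real } v\ge1 .
\end{equation}

\begin{definition}
A \emph{star} is a pair $(U,s)$ with $s\in\Cl$ and $B_s\subseteq U\subseteq\Fa$. Its \emph{quota} and its \emph{budget} are
\[
q(U)=\lceil \vol(U)/2\rceil\qquad\text{and}\qquad b(U,s)=\sum_{i\in U}w_i\max\{d(i,s),R_s\}.
\]
A \emph{star partition} is a family of stars whose facility sets partition $\Fa$.
\end{definition}

The quota is the number of facilities that the star will be allowed to open. The goal of this section is the following theorem, in which capacities play no role.

\begin{theorem}\label{thm:partition}
A star partition with total quota at most $k$ and total budget at most $20\,\optd$ can be computed in polynomial time.
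\end{theorem}

\paragraph{Initial stars.}
Scan the clients by non-decreasing $R_j$, and make $j$ a \emph{center} unless an earlier center lies within distance $2R_j$ of it. Assign each facility to a closest center, and let $\Fa_s$ be the set of facilities assigned to $s$. Here and below, ties are broken arbitrarily. For distinct centers $s,s'$ and every $i\in\Fa_s$, we have
\begin{equation}\label{eq:sep}
\max\{R_s,R_{s'}\}<d(s,s')/2\le d(i,s').
\end{equation}
The first inequality holds by the choice of centers. The second holds because $d(s,s')\le d(i,s)+d(i,s')\le 2d(i,s')$.

\begin{lemma}\label{lem:initial}
The pairs $(\Fa_s,s)$ form a star partition with total budget at most $11\,\optd$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sep}, the ball of a center contains no facility assigned to another center. Hence $B_s\subseteq\Fa_s$. We claim that, for every $i\in\Fa_s$ and every client $j$,
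\[
\max\{d(i,s),R_s\}\le d(i,j)+2R_j .
\]
The scan provides a center $s'$, possibly $j$ itself, with $R_{s'}\le R_j$ and $d(s',j)\le2R_j$. Then $d(i,s)\le d(i,s')\le d(i,j)+2R_j$. Moreover, $R_s\le R_j$ if $s'=s$, and $R_s<d(i,s')$ by~\eqref{eq:sep} otherwise. This proves the claim. Multiplying it by $x_{ij}$ and summing over all $i$ and $j$ bounds the total budget by $\optd+2\sum_jR_j=11\,\optd$.
\end{proof}

\paragraph{Links.}
Call a center $s$ \emph{small} if $\vol(\Fa_s)<1$, and \emph{big} otherwise. The \emph{deficit} of a small center is $\delta_s=1-\vol(\Fa_s)$. By~\eqref{eq:ball}, we have $0<\delta_s\le1/5$.

Since $\vol(\Fa)\ge1$, a small center $s$ is not the only center. Let it choose a closest other center, and let $r_s$ be the distance between the two. For every center $t$, list the small centers that chose $t$ as $s_1,\dots,s_m$, by non-decreasing distance to $t$. Define their \emph{partners} by
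\[
p(s_1)=t\qquad\text{and}\qquad p(s_h)=s_{h-1}\quad\text{for } h\ge2 .
\]
The triangle inequality through $t$ shows that $d(s,p(s))\le2r_s$ for every small center $s$.

The ordered pair $(s,p(s))$ is the \emph{link} of $s$, and $c_s=2r_s\,w(\Fa_s)$ is its \emph{price}. Each center is the partner of at most one member of its own list. A small center also occurs in its own link, and in the link of its successor if it has one. Thus \emph{a big center lies in at most one link, and a small center in at most three}.

To \emph{merge} along the link of $s$ means to replace the stars of $s$ and $p(s)$ by the star $(\Fa_s\cup\Fa_{p(s)},\,p(s))$.

\begin{lemma}\label{lem:price}
Merging along the link of $s$ raises the total budget by at most $c_s$. Moreover, $\delta_sc_s\le\frac45\,b(\Fa_s,s)$.
\end{lemma}
\begin{proof}
Only the terms of the facilities $i\in\Fa_s$ change. For these, \eqref{eq:sep} gives
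\[
\max\{d(i,p(s)),R_{p(s)}\}=d(i,p(s))\le d(i,s)+2r_s ,
\]
which proves the first claim.

By~\eqref{lp:demand} and~\eqref{lp:open}, the client $s$ sends at least $\delta_s$ of its demand to facilities outside $\Fa_s$. By~\eqref{eq:sep}, these are at distance at least $r_s/2$ from $s$. Hence $\delta_sr_s/2\le\dav(s)=R_s/5$, and so $\delta_sc_s\le\frac45R_s\,w(\Fa_s)\le\frac45\,b(\Fa_s,s)$.
\end{proof}

\paragraph{Reducing the total quota.}
The total quota exceeds $k$ by the integer $\Delta=\sum_s q(\Fa_s)-k$. Call a small center $s$, and also its link, \emph{useful} if merging lowers the total quota, that is, if
\[
q(\Fa_s\cup\Fa_{p(s)})<q(\Fa_s)+q(\Fa_{p(s)}).
\]
The key observation is that the useful centers alone account for $\Delta$.

\begin{lemma}\label{lem:excess}
The deficits of the useful centers sum to at least $\Delta$.
\end{lemma}
\begin{proof}
For a center $s$, let $g(s)=q(\Fa_s)-\vol(\Fa_s)$. Then $\Delta\le\sum_sg(s)$ by~\eqref{lp:k}. We have $g(s)=\delta_s>0$ if $s$ is small, and $g(s)\le0$ by~\eqref{eq:half} if $s$ is big.

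Let $s$ be small but not useful. The set $U=\Fa_s\cup\Fa_{p(s)}$ has volume at least $8/5$, so~\eqref{eq:half} gives
\[
g(s)+g(p(s))\le q(U)-\vol(U)\le0 .
\]
In particular $g(p(s))<0$, so $p(s)$ is big and lies in no other link. The pairs $\{s,p(s)\}$ of this kind are therefore disjoint. Dropping them from $\sum_sg(s)$, and then dropping all remaining big centers, does not decrease the sum. What is left is the total deficit of the useful centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Start from the partition of Lemma~\ref{lem:initial}. If $\Delta\le0$, we are done. Otherwise, perform $\Delta$ rounds of the following step.
\begin{quote}
Merge along a remaining useful link of minimum price. Delete this link and all links that share a center with it.
\end{quote}
For the analysis, place a mass $\delta_s$ on the link of each useful center $s$. By Lemma~\ref{lem:excess}, the total mass is at least $\Delta$. In each round we will remove exactly one unit of mass, including all the mass on the links deleted in that round.

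This is possible. At the start of each of the $\Delta$ rounds, the remaining useful links carry at least one unit, so there is a link to choose. A center lies in at most three links, so the round deletes at most five links. These carry at most $5\cdot\frac15=1$ unit. We remove their mass, and we take the rest of the unit arbitrarily from the other remaining links.

All mass removed in a round lay on links whose price is at least that of the chosen link. Hence the chosen links have total price at most $\sum_{s\text{ useful}}\delta_sc_s$. They are pairwise disjoint, so each merge joins two initial stars and lowers the total quota by at least one. The final quota is thus at most $k$. By Lemmas~\ref{lem:initial} and~\ref{lem:price}, the final budget is at most $(1+\frac45)\cdot11\,\optd\le20\,\optd$.
\end{proof}

\paragraph{Solving the stars separately.}
A \emph{solution to a star} $(U,s)$ with violation $\gamma$ opens at most $q(U)$ facilities of $U$ and sends $w(U)$ units of demand from $s$ to them, with at most $\gamma u_i$ units going to $i$. Its cost is the sum of its opening and connection costs.

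\begin{lemma}\label{lem:combine}
Suppose we have solutions with violation $\gamma$ and total cost $A$ to the stars of Theorem~\ref{thm:partition}. Then we can efficiently compute a solution to the instance with capacity violation $\gamma$ and cost at most $A+21\,\optd$.
\end{lemma}
\begin{proof}
The stars are disjoint and their quotas sum to at most $k$. So at most $k$ facilities are opened, and none of them twice. First move the demand from the clients to the facilities according to $x$, at cost $\optd$. Next, in each star $(U,s)$, move the $w_i$ units at each $i\in U$ to $s$. This costs at most the total budget, which is at most $20\,\optd$. Finally, distribute the $w(U)$ units at $s$ as the solution to the star prescribes. By the triangle inequality, it costs no more to send each piece of demand directly from its client to its final facility.
\end{proof}

If all the numbers $\gamma u_i$ are integers, a minimum-cost flow computation turns the assignment into one that splits no client and costs no more.

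\section{Algorithm for Uniform Capacities}\label{sec:uniform}

We now prove Theorem~\ref{thm:uniform}. Let $u$ be the common capacity.

\begin{lemma}\label{lem:uniform}
For every star $(U,s)$, we can efficiently compute a solution with violation $2$ and cost at most $\frac54\sum_{i\in U}f_iy_i+2\,b(U,s)$.
\end{lemma}
\begin{proof}
Let $W=w(U)$. If $W\le u$, open a facility of $B_s$ with minimum opening cost and send all demand to it. This is allowed since $q(U)\ge1$. By~\eqref{eq:ball}, the opening cost is at most $\frac54\sum_{i\in B_s}f_iy_i$. The connection cost is at most $WR_s\le b(U,s)$.

If $W>u$, let $m=\lceil W/(2u)\rceil$, and let $z_i=w_i/u$ for $i\in U$. By~\eqref{lp:cap}, we have $z_i\le y_i\le1$, and hence $m\le q(U)$. By~\eqref{eq:half}, we have $m\le W/u=\sum_{i\in U}z_i\le|U|$. Open the $m$ facilities of $U$ with the smallest values $a_i=f_i+2u\,d(i,s)$, and send $W/m\le2u$ units to each. The cost is at most the sum of these $m$ values. Since the $z_i$ lie in $[0,1]$ and add up to at least $m$, this sum is at most
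\[
\sum_{i\in U}z_ia_i\le\sum_{i\in U}f_iy_i+2\sum_{i\in U}w_i\,d(i,s)\le\sum_{i\in U}f_iy_i+2\,b(U,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Lemma~\ref{lem:uniform} to each star of Theorem~\ref{thm:partition}. The total cost is at most $\frac54\optf+40\,\optd$. Lemma~\ref{lem:combine} gives a solution with capacity violation $2$ and cost at most $\frac54\optf+61\,\optd\le61\,\opt$.
\end{proof}

\section{Algorithm for Non-uniform Capacities}\label{sec:nonuniform}

We turn to Theorem~\ref{thm:nonuniform}. The capacities are now arbitrary and all opening costs are zero.

\begin{lemma}\label{lem:nonuniform}
For every star $(U,s)$ and every $\eps>0$, we can efficiently compute a solution with violation $2+\eps$ and cost at most $(1+2/\eps)\,b(U,s)$.
\end{lemma}
\begin{proof}
Let $W=w(U)$. If $W=0$, we open nothing. Otherwise, let
\[
\rho=(1+2/\eps)\,b(U,s)/W\qquad\text{and}\qquad N=\{i\in U\mid d(i,s)\le\rho\}.
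\]
Since $\sum_{i\in U}w_i\,d(i,s)\le b(U,s)$, Markov's inequality gives $w(N)\ge2W/(2+\eps)$. (If $\rho=0$, then $w(N)=W$.)

Open the $q(U)$ facilities of $N$ with the largest capacities, or all of $N$ if it has fewer members. The numbers $y_i/2$ with $i\in N$ lie in $[0,1]$ and add up to at most $q(U)$. So the opened capacity is at least
\[
\sum_{i\in N}u_i\,\frac{y_i}{2}\ge\frac{w(N)}{2}\ge\frac{W}{2+\eps},
\]
where we used~\eqref{lp:cap}. Split the demand $W$ among the opened facilities in proportion to their capacities. The violation is at most $2+\eps$, and the cost is at most $W\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Apply Lemma~\ref{lem:nonuniform} to each star of Theorem~\ref{thm:partition}. Lemma~\ref{lem:combine} gives a solution with capacity violation $2+\eps$ and cost at most $\bigl(20(1+2/\eps)+21\bigr)\,\opt=(41+40/\eps)\,\opt$.
\end{proof}

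\section{Concluding Remarks and Open Questions}

For uniform capacities, the standard LP has bounded integrality gap exactly when the permitted violation is at least $2$. For non-uniform \kMed{} the threshold is also $2$, but we do not know whether it is attained.

Byrka et al.~\cite{BFRS15} also asked about instances in which both capacities and opening costs are non-uniform. We leave this case open. Theorem~\ref{thm:partition} applies to it, but Lemmas~\ref{lem:uniform} and~\ref{lem:nonuniform} do not. The difficulty is that most of the load of a star may sit on an expensive facility with huge capacity and tiny opening.

\begin{thebibliography}{99}

\bibitem{BFRS15}
J.~Byrka, K.~Fleszar, B.~Rybicki, and J.~Spoerhase.
Bi-factor approximation algorithms for hard-capacitated $k$-facility location problems.
arXiv:1312.6550. Extended abstract in \emph{Proc.\ SODA}, 2015.

\bibitem{BRU16}
J.~Byrka, B.~Rybicki, and S.~Uniyal.
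An approximation algorithm for uniform capacitated $k$-median problem with $1+\epsilon$ capacity violation.
In \emph{Proc.\ IPCO}, 2016. arXiv:1511.07494.

\bibitem{CGTS99}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys.
A constant-factor approximation algorithm for the $k$-median problem.
In \emph{Proc.\ STOC}, 1999.

\bibitem{CL12}
M.~Charikar and Shi Li.
A dependent LP-rounding approach for the $k$-median problem.
In \emph{Proc.\ ICALP}, 2012.

\bibitem{CR05}
J.~Chuzhoy and Y.~Rabani.
Approximating $k$-median with non-uniform capacities.
In \emph{Proc.\ SODA}, 2005.

\bibitem{DL26}
H.~Dai and Shi Li.
Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities.
arXiv:2610.23348, 2026.

\bibitem{DL16}
G.~Demirci and Shi Li.
Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation.
In \emph{Proc.\ ICALP}, 2016. arXiv:1603.02324.

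\bibitem{GGKP18}
S.~Grover, N.~Gupta, S.~Khuller, and A.~Pancholi.
Constant factor approximation algorithm for uniform hard capacitated knapsack median problem.
In \emph{Proc.\ FSTTCS}, 2018. arXiv:1606.08022.

\bibitem{LSS12}
R.~Levi, D.~B. Shmoys, and C.~Swamy.
LP-based approximation algorithms for capacitated facility location.
\emph{Mathematical Programming}, 131, 2012.

\bibitem{Li14}
Shanfei Li.
An improved approximation algorithm for the hard uniform capacitated $k$-median problem.
In \emph{Proc.\ APPROX/RANDOM}, 2014. arXiv:1406.4454.

\bibitem{LV92}
J.-H. Lin and J.~S. Vitter.
Approximation algorithms for geometric median problems.
\emph{Information Processing Letters}, 44, 1992.

\end{thebibliography}

\end{document}
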